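\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Joint returns to zero of many Bessel processes:\\ convexity and expansion of the persistence exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
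\maketitle

\begin{abstract}
\noindent
We study the exponent $\theta_n$ of the probability that no two among $n$ independent Bessel processes of dimension $\delta\in(0,1)$ vanish together before a large time. Berger, B\'ethencourt and Tardif proved that $\theta_n\ge(n-1)(1-\delta)$. We show that $\theta_n$ is convex in $n$, which contains their bound, and we expand it up to an additive error that tends to zero:
\[
\theta_n=(1-\tfrac\delta2)n-\kappa\,n^{2/(4-\delta)}+a_\delta\,\kappa^2\,n^{\delta/(4-\delta)}+c+o(1),
\]
where $a_\delta$ is explicit. We also give two-sided bounds valid for every $n$ and $\delta$. The proofs rest on a monomer--dimer representation and on the Heilmann--Lieb theorem.
\end{abstract}

\section{Introduction and main results}

Fix $\delta\in(0,1)$ and let $X=(X^{(i)})_{1\le i\le n}$ consist of independent squared Bessel processes,
\[
\dd X^{(i)}_t=2\sqrt{X^{(i)}_t}\,\dd W^{(i)}_t+\delta\,\dd t .
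\]
Write $\R_+=[0,\infty)$, and let $H_n$ be the hitting time by $X$ of the set $\cA=\bigcup_{i<j}\{x_i=x_j=0\}\subset\R_+^n$. By \cite[Prop.~1.2]{BBT}, there is an exponent $\theta_n$ such that, for every starting point $x\notin\cA$,
\[
\bbP_x(H_n>t)=t^{-\theta_n+o(1)}\qquad\text{as }t\to\infty .
\]
One has $\theta_2=1-\delta$, and we set $\theta_0=\theta_1=0$. Throughout, we use the notation
\[
\alpha:=1-\tfrac\delta2\in(\tfrac12,1),\qquad \beta:=1-\alpha,\qquad \sigma:=\sin(\pi\alpha)\in(0,1),\qquad g_n:=\alpha n-\theta_n .
\]
A single process avoids zero with exponent $\alpha$. Thus $g_n$ measures what is gained by letting the processes visit zero one at a time.

\subsection{Earlier work}

The problem was introduced by Berger, B\'ethencourt and Tardif \cite{BBT}, following a question of den Hollander on renewal processes. Their main result \cite[Thm.~1.3]{BBT} is the lower bound in
\begin{equation}\label{eq:BBT}
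(n-1)(1-\delta)\le\theta_n\le\alpha n-1,
\end{equation}
together with a finer upper bound for $n=3$. They expect that $\theta_n\sim\alpha n$ \cite[Guess~1.6]{BBT}.

Recently, Profeta \cite{Pro} studied the first time at which at least $n-1$ of $n$ processes vanish together, and identified its exponent as the first positive pole of an explicit meromorphic function. This determines $\theta_3$, and we claim no new information on that value. For $n\ge4$ his stopping time differs from $H_n$, and we are not aware of a published improvement of \eqref{eq:BBT}.

\subsection{Main results}

Our first result holds for all $n$. It shows that the lower bound in \eqref{eq:BBT} is the first of a sequence of chord inequalities.

\begin{theorem}\label{thm:convex}
The sequence $(\theta_n)_{n\ge0}$ is convex. Moreover, for all $n\ge3$,
\[
\theta_n\ \ge\ \theta_3+(n-3)(\theta_3-\theta_2)\ >\ (n-1)(1-\delta).
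\]
\end{theorem}

The second result gives all the terms of $\theta_n$ that do not vanish as $n\to\infty$. Let $\Psi=\Gamma'/\Gamma$.

\begin{theorem}\label{thm:expansion}
There are constants $\kappa>0$ and $c\in\R$, depending only on $\delta$, such that as $n\to\infty$
\[
\theta_n=\Big(1-\frac\delta2\Big)n-\kappa\,n^{\frac{2}{4-\delta}}
+\frac{4\big(\Psi(\frac\delta2-1)-\Psi(1)\big)}{(4-\delta)^2}\,\kappa^2\,n^{\frac{\delta}{4-\delta}}+c+o(1).
\]
\end{theorem}

We complete these statements with bounds that involve no unknown constant. The function $G(g):=\Gamma(g+1)/\Gamma(g-\alpha)$ increases from $0$ to $\infty$ on $(\alpha,\infty)$, so (i) below bounds $\theta_n$ from both sides.

\begin{theorem}\label{thm:bounds}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] We have $g_n>\alpha$ and
\[
\frac{\alpha(n-1)}{\Gamma(1-\alpha)}\le G(g_n)\le\frac{1}{1-\sigma}\,\frac{\alpha(n-1)}{\Gamma(1-\alpha)} .
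\]
\item[(ii)] For $\delta>\frac23$,
\[
1-\frac{4(n-2)(1-\delta)}{3\delta-2}\le\frac{\theta_n}{\binom n2(1-\delta)}\le1 .
\]
\item[(iii)] For all $\delta\in(0,1)$, the ratio $\theta_n/\min\{n,n^2(1-\delta)\}$ lies in $[\frac1{200},1]$.
\end{enumerate}
\end{theorem}

\subsection{First comments}

\paragraph{About the constants.}
The leading term of Theorem~\ref{thm:expansion} is the one expected in \cite{BBT}. The third term is determined by the second one. By Theorem~\ref{thm:bounds}(i), $\kappa^{1+\alpha}\Gamma(1-\alpha)/\alpha$ lies between $1$ and $1/(1-\sigma)$. We obtain no closed formula for $\kappa$, for $c$, or for $\theta_n$ at a fixed $n\ge4$, and our proof gives no rate for the $o(1)$.

\paragraph{About renewal processes.}
Convexity comes from a finite-time inequality, Proposition~\ref{prop:logconcave}, that has nothing to do with scaling. For $n$ i.i.d.\ renewal processes on $\mathbb N$ with an arbitrary inter-arrival law, it says that the probability $Z_n$ of having no joint renewal in $\{1,\dots,M\}$ is log-concave in $n$. In particular $Z_n\le Z_2^{\,n-1}$.

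\paragraph{About the methods.}
Several of our tools come from mathematical physics. The reduction to a quadratic form for boundary values, and its control by a Schur test, follow the theory of point interactions \cite{DFT,MS}. The approximating operator of Section~\ref{sec:model} is a bosonic Anderson model, see \cite{LPYP}. Replacing one of its modes by a number is Bogoliubov's substitution, see \cite{LSY}. The two commutator identities in Lemma~\ref{lem:ground} are known as the pull-through formula and the Ward identity. Expansions in fractional powers of $n$ are predicted, in other models, by large-charge effective field theory \cite{CMR}.

\subsection{Organisation of the rest of the paper}

Section~\ref{sec:prelim} contains the log-concavity inequality, a variational criterion for $\theta_n$ and an outline of the argument. In Section~\ref{sec:model} we study the approximating model and prove Theorem~\ref{thm:convex}. Theorems~\ref{thm:expansion} and~\ref{thm:bounds} are proved in Sections~\ref{sec:expansion} and~\ref{sec:bounds}. The calculation behind the criterion is left to Appendix~\ref{app}.

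\section{Some preliminaries}\label{sec:prelim}

\subsection{A log-concavity inequality}

We use the following theorem of Heilmann and Lieb \cite{HL}. Consider a finite graph with non-negative edge weights and a variable $x_v$ at each vertex. Sum, over all matchings, the product of the weights of the matched edges and of the variables of the unmatched vertices. This sum does not vanish when all the $x_v$ have positive real part.

\begin{proposition}\label{prop:logconcave}
Give the weight $a(t_1)K(t_1,t_2)\cdots K(t_{r-1},t_r)c(t_r)$ to each non-empty subset $\{t_1<\dots<t_r\}$ of $\{1,\dots,M\}$, and the weight $q$ to the empty set, where $a,K,c,q\ge0$. Let $Z_n$ be the total product weight of the $n$-tuples of pairwise disjoint subsets, with $Z_0=1$. Then $Z_n^2\ge Z_{n-1}Z_{n+1}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
By continuity we may assume $a,c>0$. Let $R_j$ be the total weight of the unordered families of $j$ disjoint non-empty subsets, and $R(z)=\sum_jR_jz^j$. Then $\sum_nZ_nz^n/n!=e^{qz}R(z)$.

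We use the classical encoding of disjoint chains by bipartite matchings. Take vertices $t^-,t^+$ for $1\le t\le M$, edges $t^-t^+$ of weight $1$, and edges $s^+t^-$ of weight $K(s,t)$ for $s<t$. Given a family, match $t^-$ with $t^+$ if $t$ belongs to none of its sets, and $s^+$ with $t^-$ if $s<t$ are consecutive in one of them. This is a bijection onto the matchings. The unmatched vertices are the $t^-$ with $t$ the minimum of a set and the $t^+$ with $t$ the maximum of a set.

With the variables $xa(t)$ at $t^-$ and $xc(t)$ at $t^+$, the sum over matchings is therefore $R(x^2)$. Hence all the zeros of $R$ are real and negative. Newton's inequalities for $(1+qz/N)^NR(z)$ give the claim as $N\to\infty$.
\end{proof}

\subsection{The exponent as an eigenvalue}\label{sec:eigen}

The process $Y_s=\frac12e^{-s}X_{e^s-1}$ has generator $\cL=\cL_0-\sum_iy_i\partial_i$, where $\cL_0=\sum_i(y_i\partial_i^2+\beta\partial_i)$. It is reversible for $\mu^{\otimes n}$, where $\mu(\dd y)=y^{\beta-1}e^{-y}\dd y/\Gamma(\beta)$, with Dirichlet form
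\[
\mathcal E(F)=\int\sum_iy_i(\partial_iF)^2\,\dd\mu^{\otimes n}.
\]
This is the Laguerre diffusion. Its spectrum is discrete, and its transition density from any point is in $L^2(\mu^{\otimes n})$.

Let $Q_s$ be the semigroup of $Y$ killed on $\cA$. Its form is the closure of $\mathcal E$ on $\mathcal C:=C_c^\infty(\R_+^n\setminus\cA)$, see \cite[\S4.4]{FOT}, so its spectrum is discrete too. Let $\lambda$ be the lowest eigenvalue and $\varphi$ the projection of the constant $1$ on the corresponding eigenspace. That space contains a non-negative function, so $\varphi\ne0$.

We have $e^{\lambda s}Q_s1\to\varphi$ in $L^2$ and, after applying $Q_1$, almost everywhere. Since $Q_s1(y)=\bbP_{2y}(H_n>e^s-1)$, we get $\lambda=\theta_n$. The function $\varphi$ is non-negative and symmetric. It is also non-decreasing in each coordinate, by the comparison theorem for squared Bessel processes. In particular,
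\begin{equation}\label{eq:var}
\theta_n=\inf\big\{\mathcal E(F)/\|F\|^2:\ F\in\mathcal C\text{ symmetric},\ F\neq0\big\}.
\end{equation}

\begin{lemma}\label{lem:W}
Let $W$ be continuous on $\R_+^n$, homogeneous of degree $a>0$, zero on $\cA$, and smooth and positive elsewhere. If $\cL_0W$ has a constant sign, then $\theta_n=a-\la\varphi,\cL_0W\ra/\la\varphi,W\ra$.
\end{lemma}

\begin{proof}
We have $\cL W=\cL_0W-aW$. Apply It\^o's formula to $e^{as}W(Y_s)$ up to the exit times of compact sets that exhaust $\R_+^n\setminus\cA$. Using $W(y)\le C|y|^a$ for the boundary term and monotone convergence for the integral, we obtain
\[
e^{as}Q_sW=W+\int_0^se^{ar}Q_r\cL_0W\,\dd r .
\]
Integrate against $\varphi$ and use the symmetry of $Q_r$ together with $Q_r\varphi=e^{-\theta_nr}\varphi$.
\end{proof}

\subsection{A variational criterion}

Given a countable set of \emph{modes} $k\in[0,\infty)$, we consider the real bosonic Fock space over these modes. It has an orthonormal basis indexed by the finitely supported occupation numbers. A vector is \emph{finite} if it is a finite combination of basis vectors. The annihilation operators $a_k$ satisfy $[a_k,a_l^*]=\mathbf 1_{k=l}$, and we set $\sE=\sum_kk\,a_k^*a_k$. For a measure $w=\sum_kw_k\delta_k$, for $J\ge0$ and $g>0$, define
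\begin{equation}\label{eq:K}
\cK_g^{w,J}(\xi):=\int_0^\infty e^{-gt}\Big\|e^{-t\sE/2}\Big(J+\sum_k\sqrt{w_k}\,e^{-tk}a_k\Big)\xi\Big\|^2\dd t .
\end{equation}
The square root of $\cK$ satisfies the triangle inequality when the operator in parentheses is split into two parts.

\begin{lemma}[Schur test]\label{lem:Schur}
Given $v_k>0$ for each atom $k$ of $w$, set $V=\sum_kv_ka_k^*a_k$ and $S(z)=\sum_k\frac{w_k}{v_k(z+k)}$. Then $\cK^{w,0}_g(\xi)\le\la\xi,V\,S(g+\sE)\xi\ra$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the squared norm in \eqref{eq:K} is at most
\[
\Big(\sum_k\frac{w_k}{v_k}e^{-tk}\Big)\sum_kv_ke^{-tk}\|e^{-t\sE/2}a_k\xi\|^2
=\Big(\sum_k\frac{w_k}{v_k}e^{-tk}\Big)\la\xi,Ve^{-t\sE}\xi\ra .
\]
It remains to integrate in $t$.
\end{proof}

The Bessel problem corresponds to the modes $k\in\{0,1,2,\dots\}$ and to
\[
u:=\sum_{k\ge0}u_k\delta_k,\qquad u_k:=\frac\sigma\pi\,\frac{\Gamma(k+1+\alpha)}{k!},\qquad D(z):=\frac{\Gamma(z)}{\Gamma(z-\alpha)} .
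\]
Note that $u_0=\alpha/\Gamma(\beta)=-1/\Gamma(-\alpha)$ and $\sum_ku_kx^k=u_0(1-x)^{-1-\alpha}$. The analytic continuation of the Beta integral gives, for $z>0$,
\begin{equation}\label{eq:D}
\sum_{k\ge0}u_k\Big(\frac1{k+\alpha}-\frac1{k+z}\Big)=u_0\int_0^1\frac{x^{\alpha-1}-x^{z-1}}{(1-x)^{1+\alpha}}\,\dd x=D(z).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $n\ge1$ and $g>0$. Then $g_n\le g$ if and only if $\cK_g^{u,0}(\xi)\le\la\xi,D(g+\sE)\xi\ra$ for every finite vector $\xi$ with $n-1$ particles.
\end{proposition}

The proof is in Appendix~\ref{app}. Since $D<0$ on $(0,\alpha)$, it gives in particular $g_n\ge\alpha$ for $n\geq1$.

\subsection{General strategy of the proof}

We truncate the criterion so that it describes $n$ finite-state particles, of which at most one may occupy a distinguished site. Proposition~\ref{prop:logconcave} then yields convexity in $n$.

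Convexity is used twice more. It allows us to replace the mode $0$ by a source $J=\sqrt{nu_0}$, at a cost $o(1)$ for $g_n$. It also bounds the response of the model to a change of the other modes. After rescaling by $\gep\approx1/g_n$, these modes approach a scale-invariant continuum, with deviations of orders $\gep^\alpha$ and $\gep$. These two deviations produce the third and fourth terms of the expansion.

\section{A two-level model and the proof of Theorem~\ref{thm:convex}}\label{sec:model}

\subsection{Environments}

Let $\nu(\dd k)=\frac\sigma\pi k^\alpha\dd k$ on $(0,\infty)$. For $z>0$,
\begin{equation}\label{eq:nu}
\int\frac{z}{k(k+z)}\,\nu(\dd k)=z^\alpha,\qquad\int\frac{\nu(\dd k)}{k^{\alpha+1/2}(k+z)}=\sigma z^{-1/2}.
\end{equation}
An \emph{environment} is a pair $\omega=(w,b)$, where $b\in\R$ and $w$ is an atomic measure on $(0,\infty)$ with finitely many atoms in each $(0,L]$. We denote by $\cW$ the convex set of the environments such that
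\[
|b|\le C_0,\qquad|w(0,k]-\nu(0,k]|\le C_0\min(k^\alpha,k^{1+\alpha})\quad\text{for all }k>0 .
\]
Here $C_0=C_0(\delta)$ is large enough for $\cW$ to contain the environments constructed in this subsection and in Section~\ref{sec:constant}. Unless otherwise indicated, constants depend only on $\delta$ and on a compact subset of $(0,\infty)$ in which $J$ varies. To $\omega\in\cW$ we attach
\begin{align*}
d(z)&:=b+\int\frac z{k(k+z)}\,w(\dd k),\\
p(\omega,J)&:=\inf\big\{g>0:\ \cK^{w,J}_g(\xi)\le\la\xi,d(g+\sE)\xi\ra\text{ for all finite }\xi\big\}.
\end{align*}
Integration by parts and \eqref{eq:nu} give, uniformly on $\cW$, for $z,L\ge1$ and $x\ge0$,
\begin{gather}
d(z)=z^\alpha+O(1),\qquad\int\frac{w(\dd k)}{k^{\alpha+1/2}(k+z)}=\sigma z^{-1/2}+O(z^{-1}),\label{eq:ibp}\\
\Big|\int_{(L,\infty)}\frac x{k(k+x)}\,(w-\nu)(\dd k)\Big|\le CL^{\alpha-1},\qquad\int_{(L,\infty)}\frac{w(\dd k)}{k^2}\le\zeta_L:=C_1L^{\alpha-1}.\label{eq:tail}
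\end{gather}

\begin{lemma}\label{lem:bounded}
For $(w,b)\in\cW$ we have $p((w,b),J)\le p((w,b-1),J)\le C$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:Schur} with $v_k=k^{\alpha+1/2}$. As $\alpha>\frac12$, we have $V\le\sE^{\alpha+1/2}$. Writing $z=g+\sE$, we get from \eqref{eq:ibp} that $\cK_g^{w,0}(\xi)\le\la\xi,(\sigma z^\alpha+Cz^{\alpha-1/2})\xi\ra$. The source alone contributes $J^2\la\xi,z^{-1}\xi\ra$. Since $\sigma<1$, for $g$ large enough
\[
\cK_g^{w,J}(\xi)\le\tfrac{1+\sigma}2\la\xi,z^\alpha\xi\ra\le\la\xi,(d(z)-1)\xi\ra.\qedhere
\]
\end{proof}

For $0<\gep\le1$, the rescaled Bessel environment $\omega^\gep=(w^\gep,b^\gep)$ is defined by
\[
w^\gep:=\gep^{1+\alpha}\sum_{k\ge1}u_k\delta_{\gep k},\qquad b^\gep:=\gep^\alpha b_*,\qquad b_*:=\lim_{z\to0}\Big(D(z)+\frac{u_0}z\Big)=u_0\big(\Psi(-\alpha)-\Psi(1)\big).
\]
Since $u_k=\frac\sigma\pi k^\alpha(1+O(1/k))$, we have $|w^\gep(0,k]-\nu(0,k]|\le C\min(\gep k^\alpha,k^{1+\alpha})$. Thus $\omega^\gep\in\cW$. By \eqref{eq:D}, the associated function is
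\begin{equation}\label{eq:deps}
d^\gep(x)=\gep^\alpha D(x/\gep)+\gep^{1+\alpha}u_0/x .
\end{equation}
Set $c_*:=\alpha(1+\alpha)/2<1$. The function $d^1$ is bounded near $0$, and $D(z)=z^\alpha-c_*z^{\alpha-1}+O(z^{\alpha-2})$ at infinity. Hence, for all $x>0$,
\begin{equation}\label{eq:dexp}
|d^\gep(x)-x^\alpha|\le C\gep\,x^{\alpha-1},\qquad|d^\gep(x)-x^\alpha+c_*\gep\,x^{\alpha-1}|\le C\gep^{1+\alpha}/x .
\end{equation}

\subsection{Truncation and convexity}

Fix $\omega\in\cW$ and $L\ge1$. We take the tensor product of the Fock space over the atoms of $w$ in $(0,L]$ with $\R^2$. The second factor represents a site that is either empty or occupied. Set
\[
\phi:=\zeta_L^{-1/2}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad A:=J+\sum_{k\le L}\sqrt{w_k}\,a_k,\qquad e_L:=b+\sum_{k\le L}\frac{w_k}k,
\]
\[
\sH_J:=\sE+e_L\phi^*\phi-A^*\phi-\phi^*A,\qquad\cN:=\sum_{k\le L}a_k^*a_k+\zeta_L\phi^*\phi .
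\]
There are finitely many modes, all positive, so $\sH_J$ is bounded below and has compact resolvent. We denote its lowest eigenvalue by $-p_L(J)$.

We also need a version without source, but with an extra mode $0$ of weight $v>0$. The operator $\sH_0-\sqrt v\,(a_0^*\phi+\phi^*a_0)$ commutes with the total number of particles $\cN+a_0^*a_0$. We denote by $-\gamma_{L,n}(v)$ its lowest eigenvalue on the states with $n$ particles. Testing on a state with all the particles in the mode $0$, or with no particle, shows that $\gamma_{L,n}\ge0$ and $p_L\ge0$.

\begin{lemma}\label{lem:trunc}
We have $p_L(J)\le p(\omega,J)$, and $p_L(J)\to p(\omega,J)$ as $L\to\infty$. This holds for any value of $b$. For $\omega=\omega^\gep$, we also have $\gamma_{L,n}(\gep^{1+\alpha}u_0)\to\gep g_n$.
\end{lemma}

\begin{proof}
Let $g>0$. Minimising over the component in which the site is empty, we see that $\sH_J+g\ge0$ if and only if
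\[
\zeta_L(g+\sE)+e_L-A(g+\sE)^{-1}A^*\ge0 .
\]
Write $(g+\sE)^{-1}=\int_0^\infty e^{-t(g+\sE)}\dd t$ and use the commutation relations. This gives
\[
\la\xi,A(g+\sE)^{-1}A^*\xi\ra=\cK_g^{w,J}(\xi)+\sum_{k\le L}w_k\la\xi,(g+\sE+k)^{-1}\xi\ra .
\]
Therefore $p_L(J)\le g$ if and only if $\cK^{w,J}_g(\xi)\le\la\xi,d_L(g+\sE)\xi\ra$ for all finite $\xi$ that use only modes in $(0,L]$, where
\begin{equation}\label{eq:dL}
d_L(z):=\zeta_Lz+b+\int_{(0,L]}\frac z{k(k+z)}\,w(\dd k).
\end{equation}
By \eqref{eq:tail}, $d(z)\le d_L(z)\le d(z)+\zeta_Lz$. The first inequality gives $p_L\le p$. If $0<g<p$, some finite vector violates the inequality that defines $p$. As $\zeta_L\to0$, it also violates the truncated inequality for large $L$. This proves the convergence.

The same computation applies to $\gamma_{L,n}(v)$, with vectors $\xi$ having $n-1$ particles, with $J=0$, and with $w+v\delta_0$ and $d_L(z)-v/z$ in place of $w$ and $d_L(z)$. For $\omega^\gep$ and $v=\gep^{1+\alpha}u_0$, formula \eqref{eq:deps} shows that the limiting inequality is that of Proposition~\ref{prop:criterion} at $g/\gep$, multiplied by $\gep^\alpha$.
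\end{proof}

\begin{lemma}\label{lem:concave}
The sequence $(\gamma_{L,n}(v))_{n\ge0}$ is concave, and $\gamma_{L,0}(v)=0$.
\end{lemma}

\begin{proof}
Consider the finite set formed by the modes, including $0$ with $w_0=v$, and by one more state $\star$. Let $h$ be the symmetric matrix on this set with entries $h_{kk}=k$, $h_{\star\star}=e_L/\zeta_L$ and $h_{k\star}=-\sqrt{w_k/\zeta_L}$, the other entries being zero. The matrices $e^{-th}$ are non-negative.

Let $h^{(n)}$ be the sum of $n$ copies of $h$, acting on functions of $n$ coordinates. Let $\Pi$ be the indicator that at most one coordinate equals $\star$. On the symmetric functions in the range of $\Pi$, the matrix $\Pi h^{(n)}\Pi$ is the operator that defines $\gamma_{L,n}(v)$.

For $T>0$, the quantity $\la1,(\Pi e^{-Th^{(n)}/M})^M1\ra$ is the total weight of $n$ paths whose sets of visits to $\star$, at times $1,\dots,M$, are disjoint. Cutting a path at its visits to $\star$ shows that these sets have weights of the form required by Proposition~\ref{prop:logconcave}. This quantity is thus log-concave in $n$, and so is its limit $\la\Pi1,e^{-T\Pi h^{(n)}\Pi}\Pi1\ra$ as $M\to\infty$.

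By the Perron--Frobenius theorem, the lowest eigenvalue of $\Pi h^{(n)}\Pi$ on the range of $\Pi$ has a non-negative eigenvector, which we may symmetrise. Hence $T^{-1}$ times the logarithm of the above limit tends to $\gamma_{L,n}(v)$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemmas~\ref{lem:trunc} and~\ref{lem:concave} with $\gep=1$, the sequence $g_n$ is concave, that is, $\theta_n$ is convex. It remains to check that $\theta_3>2(1-\delta)$. We use the function $B=y_1y_2+y_2y_3+y_3y_1$ from \cite{BBT}. A direct calculation gives
\[
\cL_0B^{1-\delta}=-3\delta(1-\delta)\,y_1y_2y_3\,B^{-1-\delta},
\]
which is negative almost everywhere. Lemma~\ref{lem:W} concludes.
\end{proof}

\subsection{Estimates on the ground state}

Let $J>0$. In the occupation basis, $\sH_J$ is irreducible with non-positive off-diagonal entries. Its lowest eigenvalue is therefore simple, with a positive unit eigenvector $\Omega$, and analytic perturbation theory applies \cite[Ch.~VII]{Kato}. The interaction changes $\cN$ by at most one and is $O(1+\sE^{1/2})$. Hence $\Omega$ is in the domain of all powers of $\sE$ and $\cN$, which justifies the commutator computations below.

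We set $m_L:=\la\Omega,\phi\Omega\ra=\frac12p_L'(J)$ and $N:=\la\Omega,\cN\Omega\ra$. We denote by $\rho$ the spectral measure of the vector $\phi\Omega$ for the operator $\sH_J+p_L(J)$. It lives on $[0,\infty)$, and $\rho(\{0\})=m_L^2$.

\begin{lemma}\label{lem:ground}
The following hold uniformly in $\omega\in\cW$ and $L\ge1$.
\begin{enumerate}
\item[(a)] $\partial_bp_L=-\int\rho(\dd x)$ and $\partial_{w_k}p_L=-\int\frac x{k(k+x)}\rho(\dd x)$ for each atom $k\le L$.
\item[(b)] $\rho([0,\infty))\le C$ and $N\le C\big(\zeta_L+\int k^{-2}w(\dd k)\big)$.
\item[(c)] $\gamma_{L,n}(J^2/n)\le p_L(J)\le(1+N/n)\,\gamma_{L,n}(J^2/n)$ for all $n\ge1$.
\item[(d)] $p_L$ is convex as a function of $J$ and concave as a function of $J^2$.
\item[(e)] $\int_{(0,\infty)}x^{-1}\rho(\dd x)\le m_L/J\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $[\sH_J,a_k]=-ka_k+\sqrt{w_k}\,\phi$ we get
\begin{equation}\label{eq:pull}
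a_k\Omega=\sqrt{w_k}\,(\sH_J+p_L+k)^{-1}\phi\Omega .
\end{equation}
First-order perturbation theory gives $\partial_bp_L=-\|\phi\Omega\|^2$ and $\partial_{w_k}p_L=-k^{-1}\|\phi\Omega\|^2+w_k^{-1/2}\la a_k\Omega,\phi\Omega\ra$. Insert \eqref{eq:pull}.

(b) The function $p_L$ is convex in $b$ and non-negative. So $-\partial_bp_L$ is at most the value of $p_L$ at $b-1$, which is bounded by Lemmas~\ref{lem:bounded} and~\ref{lem:trunc}. The bound on $N$ follows, since \eqref{eq:pull} gives $\|a_k\Omega\|^2\le w_kk^{-2}\|\phi\Omega\|^2$.

(c) Let $v=J^2/n$ and write $\gamma_j=\gamma_{L,j}(v)$. By forgetting the mode $0$, we identify the states with $n$ particles with the subspace $\{\cN\le n\}$. The operator that defines $\gamma_n$ then has the same entries as $\sH_J$, except that $J$ is replaced by numbers $\sqrt{vj}\le J$, with $j\le n$. Testing $\sH_J$ on its non-negative ground state gives $\gamma_n\le p_L(J)$.

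Conversely, take the tensor product of $\Omega$ with the unit vector of the mode $0$ on which $a_0=\sqrt n$. In this state, $\sH_0-\sqrt v(a_0^*\phi+\phi^*a_0)$ has mean $-p_L(J)$, and the total number of particles has mean $n+N$. By Lemma~\ref{lem:concave}, $\gamma_j\le\gamma_n+(j-n)\Delta$ for all $j$, where $\Delta=\gamma_n-\gamma_{n-1}\le\gamma_n/n$. Decomposing the state according to the number of particles gives $p_L(J)\le\gamma_n+N\Delta\le(1+N/n)\gamma_n$.

(d) Convexity holds because $\sH_J$ is affine in $J$. By (b) and (c), $\gamma_{L,\lfloor\lambda/v\rfloor}(v)\to p_L(\sqrt\lambda)$ as $v\to0$, for each $\lambda>0$. Concavity in $\lambda$ thus follows from Lemma~\ref{lem:concave}.

(e) Let $\mathsf R$ be the inverse of $\sH_J+p_L$ on $\Omega^\perp$, extended by $\mathsf R\Omega=0$. Write $\chi(B)=\la B\Omega,\mathsf RB\Omega\ra$, so that the integral in (e) equals $\chi(\phi)$. Second-order perturbation theory and (d) give
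\[
\chi(\phi+\phi^*)=\tfrac12p_L''(J)\le\frac{p_L'(J)}{2J}=\frac{m_L}J .
\]
Next, $[\sH_J,\cN]=-J(\phi-\phi^*)$, so $(\phi-\phi^*)\Omega=-J^{-1}(\sH_J+p_L)\cN\Omega$. Therefore
\[
\chi(\phi-\phi^*)=-J^{-1}\la(\phi-\phi^*)\Omega,\cN\Omega\ra=J^{-1}\la\Omega,[\phi,\cN]\Omega\ra=\frac{m_L}J .
\]
By the parallelogram identity, $\chi(\phi)+\chi(\phi^*)\le m_L/J$. Finally, $m_L^2\le C$ by (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

\subsection{Comparison of two environments}

By Lemmas~\ref{lem:trunc} and~\ref{lem:ground}(d), $p(\omega,\cdot)$ is convex in $J$ and concave in $J^2$. Its left and right derivatives must then agree on $(0,\infty)$. We set $m(\omega,J):=\frac12\partial_Jp(\omega,J)$. Convexity implies that $m_L\to m(\omega,J)$, and hence $0\le m\le C$.

\begin{lemma}\label{lem:compare}
Let $\omega_0,\omega_1\in\cW$ and $\omega_s=(1-s)\omega_0+s\omega_1$. Suppose that $|d_1(x)-d_0(x)|\le\tau(1+1/x)$ for all $x>0$. Then
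\[
\Big|p(\omega_1,J)-p(\omega_0,J)+(b_1-b_0)\int_0^1m(\omega_s,J)^2\,\dd s\Big|\le C\tau .
\]
\end{lemma}

\begin{proof}
Fix $L$ and work with the union of the two sets of modes. A mode of weight zero does not affect $p_L$, so $p_L$ is continuous in $s\in[0,1]$. For $0<s<1$, Lemma~\ref{lem:ground}(a) and \eqref{eq:dL} give
\[
\partial_sp_L=-\int\big(d_{1,L}(x)-d_{0,L}(x)\big)\,\rho(\dd x).
\]
The atom of $\rho$ at $0$ contributes $-(b_1-b_0)m_L^2$. For $x>0$, the integrand is at most $\tau(1+1/x)+CL^{\alpha-1}$ in absolute value, by \eqref{eq:tail}. By Lemma~\ref{lem:ground}(b) and (e), this part contributes $O(\tau+L^{\alpha-1})$. Integrate in $s$ and let $L\to\infty$.
\end{proof}

Write $P_\gep(J):=p(\omega^\gep,J)$. Lemma~\ref{lem:compare} and \eqref{eq:dexp} give $|P_\gep(J)-P_{\gep'}(J)|\le C\gep^\alpha$ for $\gep'\le\gep$. So $P_\gep$ has a limit $P_*$ as $\gep\to0$. Rescaling the modes in the definition of $p$ shows that $P_{r\gep}(r^{(1+\alpha)/2}J)=rP_\gep(J)$. Consequently, for some $\kappa_0\ge0$,
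\[
P_*(J)=\kappa_0J^{2/(1+\alpha)} .
\]
Taking for $\xi$ the vector with no particle gives $P_\gep(1)\,d^\gep(P_\gep(1))\ge1$, and so $\kappa_0\ge1$. We set $m_*(J):=\frac12P_*'(J)$ and $\bar m:=m_*(1)=\kappa_0/(1+\alpha)$.

For $0<\tau\le1$, let $\cW_\tau$ be the convex set of the $\omega\in\cW$ such that
\[
|b|\le C_2\tau^\alpha,\qquad|d(x)-x^\alpha|\le C_2\tau(1+1/x)\quad\text{for all }x>0 .
\]
The constant $C_2=C_2(\delta)$ is chosen large enough. In particular, $\omega^\gep\in\cW_\tau$ when $\gep\le\tau$.

\begin{lemma}\label{lem:refined}
Let $\omega_0,\omega_1\in\cW_\tau$, and suppose that $|d_1(x)-d_0(x)|\le\tau'(1+1/x)$ for all $x>0$. Then
\[
p(\omega_1,1)-p(\omega_0,1)=-(b_1-b_0)\,\bar m^2+O(\tau'+\tau^{\alpha+1/2}).
\]
\end{lemma}

\begin{proof}
For $a\in[0,\frac12]$, consider the following statement: $m(\omega,J)=m_*(J)+O(\tau^a)$, uniformly for $\tau\le1$, $\omega\in\cW_\tau$ and $J$ in any compact subset of $(0,\infty)$. By Lemma~\ref{lem:compare}, it is enough to prove it for $a=\frac12$.

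The statement holds for $a=0$. Assume it for some $a$, and put $a'=\frac12\min(1,\alpha+a)$. Apply Lemma~\ref{lem:compare} to $\omega^{\gep'}$ and $\omega$, and let $\gep'\to0$. We obtain
\[
p(\omega,J)=P_*(J)-b\,m_*(J)^2+O(\tau^{2a'}).
\]
The left-hand side is convex in $J$, while $P_*$ and $m_*$ are smooth. Left and right difference quotients with a step of order $\tau^{a'}$ give $m=m_*+O(\tau^{a'}+\tau^\alpha)$. This is the statement for $a'$. Since $\alpha>\frac12$, the iteration $a\mapsto a'$ reaches $\frac12$ in finitely many steps.
\end{proof}

Applying this lemma to $\omega^{\gep'}$ and $\omega^\gep$, with $\gep'\to0$, we find that
\begin{equation}\label{eq:Q}
\mathcal Q(\gep):=\gep^{-1}\big(P_\gep(1)-\kappa_0+b_*\bar m^2\gep^\alpha\big)
\end{equation}
is bounded on $(0,1]$.

\subsection{The constant term}\label{sec:constant}

\begin{lemma}\label{lem:constant}
$\mathcal Q(\gep)$ converges as $\gep\to0$.
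\end{lemma}

\begin{proof}
We compare $\omega^\gep$ with a family of environments along which $p$ is convex.

\emph{Step 1: the family.} Fix $\eta\in(0,1)$ and let $I=(\eta,1/\eta]$. For $0\le s\le\eta$ and $0<\gep'\le1$, define $\tilde\omega=(\tilde w,\tilde b)$ by
\[
\tilde w(\dd k):=\Big(1+\frac s{2k}\mathbf 1_I(k)\Big)^2w^{\gep'}(\dd k),\qquad\tilde b:=b^{\gep'}-\int k^{-1}(\tilde w-w^{\gep'})(\dd k).
\]
The associated function is
\begin{equation}\label{eq:dtilde}
\tilde d(x)=d^{\gep'}(x)-\int_I\Big(\frac sk+\frac{s^2}{4k^2}\Big)\frac{w^{\gep'}(\dd k)}{k+x}.
\end{equation}
Since $w^{\gep'}(0,k]\le Ck^{1+\alpha}$ and $s\le\eta$, we have
\[
(\tilde w-w^{\gep'})(0,k]\le Csk^\alpha\mathbf 1_{k>\eta},\qquad|\tilde b-b^{\gep'}|\le Cs\eta^{\alpha-1}\le Cs^\alpha,\qquad|\tilde d(x)-d^{\gep'}(x)|\le Csx^{\alpha-1}.
\]
These constants do not depend on $\eta$. Hence, for suitable $C_0$ and $C_2$ independent of $\eta$, we have $\tilde\omega\in\cW_\tau$ whenever $\max(s,\gep')\le\tau\le1$.

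For $L\ge1/\eta$, the number $e_L$ does not depend on $s$, and the $\sqrt{\tilde w_k}$ are affine in $s$. The operator $\sH_1$ is thus affine in $s$, and $s\mapsto p(\tilde\omega,1)$ is convex. These functions are uniformly bounded. Along a sequence $\gep'\to0$, they converge pointwise on $[0,\eta]$ to a convex function $F_\eta$ with $F_\eta(0)=\kappa_0$.

\emph{Step 2: the comparison.} Let $\gep\le\eta$ and $s=c_*\gep$. By \eqref{eq:nu},
\[
0\le x^{\alpha-1}-\int_I\frac{\nu(\dd k)}{k(k+x)}\le C\Big(\frac{\eta^\alpha}x+\eta^{1-\alpha}\Big)\le C\eta^{1-\alpha}(1+1/x).
\]
As $\gep'\to0$, the measure $w^{\gep'}$ converges to $\nu$ on $I$. We deduce from \eqref{eq:dexp} and \eqref{eq:dtilde} that, for all small enough $\gep'$,
\[
|\tilde d(x)-d^\gep(x)|\le\big(C\gep\,\eta^{1-\alpha}+C_\eta\,\gep^{1+\alpha}\big)(1+1/x)\quad\text{for all }x>0 .
\]
Moreover, $\tilde b$ converges to $-s\int_Ik^{-2}\nu(\dd k)+O_\eta(s^2)$. Apply Lemma~\ref{lem:refined} to $\tilde\omega$ and $\omega^\gep$, with $\tau=\gep$, and let $\gep'\to0$ along our sequence. After division by $\gep$ we get
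\[
\mathcal Q(\gep)=c_*\,\frac{F_\eta(s)-F_\eta(0)}s-c_*\bar m^2\int_I\frac{\nu(\dd k)}{k^2}+O(\eta^{1-\alpha})+O_\eta(\gep^{\alpha-1/2}).
\]
The difference quotient is monotone in $s$ by convexity. It is bounded because $\mathcal Q$ is, so it converges as $\gep\to0$. Therefore $\limsup\mathcal Q-\liminf\mathcal Q\le C\eta^{1-\alpha}$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Conclusion of the proof}

For large $n$, take $\gep=(nu_0)^{-1/(1+\alpha)}$, so that $\gep^{1+\alpha}u_0=1/n$. We use Lemma~\ref{lem:ground}(b) and (c) for $\omega^\gep$ and $J=1$, noting that $\int k^{-2}w^\gep(\dd k)\le C\gep^{\alpha-1}$. Letting $L\to\infty$ by means of Lemma~\ref{lem:trunc}, we obtain
\[
0\le P_\gep(1)-\gep g_n\le C\gep^{\alpha-1}/n=O(\gep^{2\alpha}).
\]
This error is $o(\gep)$ because $\alpha>\frac12$. By \eqref{eq:Q} and Lemma~\ref{lem:constant},
\[
g_n=\kappa_0\,\gep^{-1}-\frac{b_*\kappa_0^2}{(1+\alpha)^2}\,\gep^{\alpha-1}+\mathcal Q(0+)+o(1).
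\]
Set $\kappa:=\kappa_0u_0^{1/(1+\alpha)}$ and $c:=-\mathcal Q(0+)$. Recalling the value of $b_*$, we arrive at
\[
\theta_n=\alpha n-\kappa\,n^{\frac1{1+\alpha}}+\frac{\Psi(-\alpha)-\Psi(1)}{(1+\alpha)^2}\,\kappa^2\,n^{\frac{1-\alpha}{1+\alpha}}+c+o(1),
\]
which is Theorem~\ref{thm:expansion}.\qed

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

\subsection{Proof of (i)}

Test Proposition~\ref{prop:criterion}, at $g=g_n$, on the vector with all the particles in the mode $0$. This gives $(n-1)u_0/g_n\le D(g_n)$, which is the lower bound, and it shows that $g_n>\alpha$.

For the upper bound, let $g$ solve $G(g)=(n-1)u_0/(1-\sigma)$. Since $\sigma=\sin(\pi\beta)\ge\beta$ and $G(1)=1/\Gamma(\beta)$, we have $g\ge1$. Write $z=g+\sE$. We bound separately the contributions $\cK^0$ of the mode $0$ and $\cK^+$ of the other modes.

The function $G(z)/(z-\alpha)=\Gamma(z+1)/\Gamma(z+1-\alpha)$ is increasing, and $G(z)=zD(z)$. Hence
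\[
\cK^0(\xi)\le(n-1)u_0\la\xi,z^{-1}\xi\ra\le(1-\sigma)\Big\la\xi,\frac{g-\alpha}{z-\alpha}D(z)\xi\Big\ra .
\]
For $\cK^+$, use Lemma~\ref{lem:Schur} with $v_k=k\,\Gamma(k+1+\alpha)/\Gamma(k+\frac32)$. Every occupied mode satisfies $k+1\le z$, so $V\le\sE\,\Gamma(z+\alpha)/\Gamma(z+\frac12)$. As $(k+\frac12)(k-\frac12)\le k^2$, we also have
\[
S(z)=\frac\sigma\pi\sum_{k\ge1}\frac{\Gamma(k+\frac32)}{k\,k!\,(z+k)}\le\frac\sigma\pi\sum_{j\ge0}\frac{\Gamma(j+\frac12)}{j!\,(z+1+j)}=\sigma\,\frac{\Gamma(z+1)}{\Gamma(z+\frac32)} .
\]
By log-convexity, $\Gamma(z+\alpha)\Gamma(z+1-\alpha)\le\Gamma(z)\Gamma(z+1)$ and $\Gamma(z+1)^2\le\Gamma(z+\frac12)\Gamma(z+\frac32)$. Therefore
\[
\cK^+(\xi)\le\sigma\Big\la\xi,\frac{\sE}{z-\alpha}D(z)\xi\Big\ra .
\]
Since $(g-\alpha)+\sE=z-\alpha$, the triangle and Cauchy--Schwarz inequalities give
\[
\cK_g^{u,0}(\xi)\le\frac{\cK^0(\xi)}{1-\sigma}+\frac{\cK^+(\xi)}\sigma\le\la\xi,D(z)\xi\ra .
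\]
Thus $g_n\le g$.\qed

\subsection{Proof of (ii) and (iii)}

Apply Lemma~\ref{lem:W} to $W=\prod_{i<j}(y_i+y_j)^{1-\delta}$, of degree $\binom n2(1-\delta)$. Each factor is annihilated by $\cL_0$. Summing over ordered triples of distinct indices,
\[
0\le\frac{\cL_0W}{W}=(1-\delta)^2\sum_{i,j,l}\frac{y_i}{(y_i+y_j)(y_i+y_l)}\le(1-\delta)^2\sum_{i,j,l}\frac1{y_i+y_j+y_l}.
\]
In particular, $\theta_n\le\binom n2(1-\delta)$ for every $\delta$. The function $\varphi W$ is non-decreasing. The function $(y_i+y_j+y_l)^{-1}$ is non-increasing, with mean $2/(3\delta-2)$ when $\delta>\frac23$. Under a product measure, such functions are negatively correlated (Harris' inequality). So
\[
\la\varphi,\cL_0W\ra\le\frac{2n(n-1)(n-2)(1-\delta)^2}{3\delta-2}\,\la\varphi,W\ra ,
\]
which proves (ii).

The upper bound in (iii) is now clear. By Theorem~\ref{thm:convex}, $\theta_n/(n-1)$ is non-decreasing. If $1-\delta\ge\frac1{100}$, this gives $\theta_n\ge n/200$. Otherwise, let $j=\min\{n,\lfloor\frac1{10(1-\delta)}\rfloor\}\ge2$. By (ii), $\theta_j\ge\frac12\binom j2(1-\delta)$, and hence
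\[
\theta_n\ge\tfrac14(n-1)\,j\,(1-\delta)\ge\tfrac1{160}\min\{n,n^2(1-\delta)\}.
\]
This proves (iii).\qed

\appendix

\section{Proof of Proposition~\ref{prop:criterion}}\label{app}

For $n=1$ the criterion reads $D(g)\ge0$, that is $g\ge\alpha=g_1$. We assume $n\ge2$.

\paragraph{One particle.}
The one-dimensional operator $-\cL$, with Dirichlet condition at $0$, has eigenvalues $k+\alpha$ for $k\ge0$. Its orthonormal basis of eigenfunctions in $L^2(\mu)$ is given in terms of Laguerre polynomials by
\[
\psi_k(y)=\Big(\frac{k!\,\Gamma(\beta)}{\Gamma(k+1+\alpha)}\Big)^{1/2}y^\alpha L^{(\alpha)}_k(y).
\]
We write $\hat f(k)=\la f,\psi_k\ra$, and similarly in several variables. The flux of $\psi_k$ at $0$ is
\[
\ell_k:=\lim_{y\to0}y^\beta\psi_k'(y)/\Gamma(\beta)=\big(u_k/\Gamma(\alpha)\big)^{1/2}.
\]
For $f$ smooth on $\R_+$ and constant near infinity, Green's formula reads
\begin{equation}\label{eq:Green}
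\la-\cL f,\psi_k\ra=\mathcal E(f,\psi_k)=(k+\alpha)\hat f(k)-\ell_kf(0).
\end{equation}
In particular, $\hat1(k)=\ell_k/(k+\alpha)$.

If $f$ also vanishes near $0$, iterating \eqref{eq:Green} shows that $\hat f$ decays faster than any power. In this case,
\begin{equation}\label{eq:flux}
\sum_k\ell_k\hat f(k)=0 .
\end{equation}
Indeed, choose a cutoff $\chi$ with $\chi(0)=1$ and with support disjoint from that of $f$. By \eqref{eq:Green}, $\ell_k=(k+\alpha)\hat\chi(k)+\widehat{\cL\chi}(k)$. So the sum equals $\la\chi,-\cL f\ra+\la\cL\chi,f\ra=0$.

\paragraph{Reduction to the boundary.}
Let $q(F)=\mathcal E(F)-(\alpha n-g)\|F\|^2$. By \eqref{eq:var}, $g_n\le g$ if and only if $q\ge0$ on the symmetric elements of $\mathcal C$. Let $\mathcal V$ be the closure of $C_c^\infty((0,\infty)^n)$ for the form norm. On $\mathcal V$, the form $q$ is positive definite. It is diagonal in the basis $\psi_\bk=\bigotimes_i\psi_{k_i}$, with eigenvalues $g+|\bk|$, where $|\bk|=\sum_ik_i$.

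A symmetric $F\in\mathcal C$ has the same trace $\xi$ on all the faces $\{y_i=0\}$. This trace is a symmetric element of $C_c^\infty((0,\infty)^{n-1})$. Conversely, given such a $\xi$, set $F_i(y)=\chi(y_i)\xi(y^i)$, where the superscript means that the $i$-th coordinate is omitted. Here $\chi$ is a cutoff equal to $1$ near $0$, with support so small that the $F_i$ have disjoint supports. Then $\sum_iF_i\in\mathcal C$ has trace $\xi$, and any other element of $\mathcal C$ with these traces differs from it by an element of $\mathcal V$.

The infimum of $q$ at fixed trace is thus $q(\sum_iU_i)$, where $U_i$ is the element of $F_i+\mathcal V$ that is $q$-orthogonal to $\mathcal V$. The minimiser $\sum_iU_i$ is symmetric. By \eqref{eq:Green},
\[
\hat U_i(\bk)=\frac{s_i(\bk)}{g+|\bk|},\qquad\text{where }s_i(\bk):=\ell_{k_i}\hat\xi(\bk^i).
\]
As $F_i$ is smooth with compact support, Parseval's identity gives
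\[
q(U_i,U_j)=q(F_i,U_j)=\la(-\cL-\alpha n+g)F_i,U_j\ra=\sum_\bk\Big(\hat F_i(\bk)-\frac{s_i(\bk)}{g+|\bk|}\Big)s_j(\bk).
\]

If $i\ne j$, the sum $\sum_\bk\hat F_is_j$ converges absolutely, because $\hat\xi$ decays rapidly. It vanishes by \eqref{eq:flux} applied in the variable $y_j$.

If $i=j$, we first sum over $k_i$. With $z=g+|\bk^i|$, we use \eqref{eq:flux} for $f=\chi-1$, and then \eqref{eq:D}, to get
\[
\sum_k\ell_k\Big(\hat\chi(k)-\frac{\ell_k}{z+k}\Big)=\sum_k\ell_k^2\Big(\frac1{k+\alpha}-\frac1{k+z}\Big)=\frac{D(z)}{\Gamma(\alpha)} .
\]
Altogether,
\[
\frac{\Gamma(\alpha)}n\,q\Big(\sum_iU_i\Big)=\sum_{\bk\in\mathbb N_0^{n-1}}D(g+|\bk|)\,\hat\xi(\bk)^2-(n-1)\sum_{\bk\in\mathbb N_0^{n-2}}\ \sum_{j,l\ge0}\frac{\sqrt{u_ju_l}\;\hat\xi(j,\bk)\,\hat\xi(l,\bk)}{g+j+l+|\bk|} .
\]

View $\hat\xi$ as a vector with $n-1$ particles, so that $(a_j\hat\xi)(\bk)=\sqrt{n-1}\,\hat\xi(j,\bk)$. The right-hand side is then $\la\hat\xi,D(g+\sE)\hat\xi\ra-\cK_g^{u,0}(\hat\xi)$.

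Both terms are continuous for the norm $\|(1+\sE)^{1/2}\hat\xi\|$. For the second one, use Lemma~\ref{lem:Schur} with $v_k=k^{\alpha+1/2}$ for the modes $k\ge1$, and note that the mode $0$ contributes at most $(n-1)u_0\|\hat\xi\|^2/g$. For this norm, both the finite vectors and the symmetric functions of $C_c^\infty((0,\infty)^{n-1})$ are dense. Non-negativity on one class is therefore equivalent to non-negativity on the other.\qed

\end{document}
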